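# An elementary proof of the Parviainen–Vázquez equivalence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parviainen and Vázquez proved that the radial viscosity solutions of $u_t=|Du|^{q-2}(\Delta u+(p-2)\Delta_\infty^Nu)$ are exactly the weak solutions of a radial $q$-Laplace equation in a fictitious dimension. We give a short, self-contained proof that treats all $p,q>1$ at once. It uses no Alexandrov theorem, no Sobolev compactness and no external regularity theory.

## 1. Introduction

Let $n\ge2$, $p,q>1$ and $0<R,T\le\infty$. In $B_R\times(0,T)\subset\mathbb R^{n+1}$ consider
$$u_t=F[u]:=|Du|^{q-2}\Big(\Delta u+(p-2)\frac{\langle D^2u\,Du,Du\rangle}{|Du|^2}\Big).\tag{1}$$
Put
$$d=1+\frac{(n-1)(q-1)}{p-1},\qquad \beta(s)=\frac{p-1}{q-1}|s|^{q-2}s,\qquad \mathrm d\mu=|r|^{d-1}\,\mathrm dr\,\mathrm dt .$$

**Theorem** (Parviainen–Vázquez [PV, Theorem 4.2]). *Let $u\in C(B_R\times(0,T))$ be radial in $x$, and let $v(r,t)=u(re_1,t)$ on $Q=(-R,R)\times(0,T)$. Then $u$ is a viscosity solution of (1) if and only if both of the following hold:*

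*(a) $v_r$ exists and is continuous in $Q$, and $v_r(0,t)=0$;*

*(b) $\int_Q v\,\zeta_t\,\mathrm d\mu=\int_Q\beta(v_r)\,\zeta_r\,\mathrm d\mu$ for all $\zeta\in C_c^\infty(Q)$.*

Conditions (a) and (b) are the definition of a weak solution in [PV].

**Previous proofs.** For $p=q$, the equivalence of viscosity and weak solutions is due to Juutinen, Lindqvist and Manfredi [JLM], without any symmetry assumption. For general $p,q$, the only proof of the Theorem that I know is in [PV, Appendix A].

The hard direction is from viscosity to weak solutions. In [PV], (a) is quoted from the $C^{1,\alpha}$ theorem of Imbert, Jin and Silvestre [IJS]. Property (b) is proved by the method of Julin and Juutinen [JJ]. This takes a space-time inf-convolution, Alexandrov's theorem, mollification, Fatou's lemma, a Caccioppoli estimate, and a convergence argument for supersolutions from [KKP]. The range $q\le2$ needs a different convolution and a further regularization. Siltakoski's later results for related equations [S1, S2] also follow the method of [JJ].

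**What is new.** The statement is unchanged, and the contribution is the proof. Two one-dimensional arguments replace all of the machinery above.

1. To prove (b), we construct a test function by prescribing its flux. A single minimization then gives the conservation law on rectangles (Section 3).
2. To prove (a), we compare $v$ with explicit solutions of the form $\psi(r)+\text{const}\cdot t$ (Section 5).

The converse (Section 4) is a condensed form of the standard argument of [JLM, PV]. Sections 2–4 alone replace the appendix of [PV], and Section 5 also removes its dependence on [IJS]. Beyond calculus, we use only the fact that a Lipschitz function of one variable is the integral of its a.e. derivative.

Several devices are borrowed. Translating a test function off a critical point goes back to Chen, Giga and Goto [CGG]. Inf-convolution in time alone appears, for example, in [GLZ]. The doubling argument in Lemma 4 is Kruzhkov's [K]. Lemma 5 uses Sturm's principle that sign changes cannot be created; see [G] for its use in derivative estimates. Everything we need from these ideas is proved below.

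## 2. Test functions

We use the Ohnuma–Sato notion of solution [OS], as in [PV, Section 2]. Let $\mathcal F$ consist of the $f\in C^2([0,\infty))$ such that $f(0)=f'(0)=f''(0)=0$, $f''>0$ on $(0,\infty)$, and $F[f(|x|)]\to0$ as $x\to0$.

A $C^2$ function $\varphi$ is *admissible* if, near each point $(x_0,t_0)$ where $D\varphi=0$,
$$|\varphi(x,t)-\varphi(x_0,t_0)-\varphi_t(x_0,t_0)(t-t_0)|\le f(|x-x_0|)+\sigma(t-t_0).\tag{2}$$
Here $f\in\mathcal F$, and $\sigma$ is an even $C^1$ function, positive away from $0$, with $\sigma(0)=\sigma'(0)=0$.

A continuous $u$ is a *viscosity supersolution* if every admissible $\varphi$ touching $u$ strictly from below satisfies, at the contact point,
$$\varphi_t\ge F[\varphi]\quad\text{if }D\varphi\ne0,\qquad\qquad \varphi_t\ge0\quad\text{if }D\varphi=0.$$
It is a *viscosity solution* if both $u$ and $-u$ are supersolutions. As usual, and as in [PV], the notion is local: $\varphi$ matters only near the contact point.

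Suppose that $u$ is a viscosity solution, $\varphi\in C^2$, and $u-\varphi$ has a local minimum at $(x_0,t_0)$, not necessarily strict. Then at that point:

- **(V1)** $\varphi_t\ge F[\varphi]$ if $D\varphi(x_0,t_0)\neq0$;
- **(V2)** $\varphi_t\ge0$ if $\varphi$ depends only on $t$.

Indeed, subtracting $|x-x_0|^N+(t-t_0)^2$ from $\varphi$, with $N>\max\{2,q/(q-1)\}$, makes the minimum strict. The new test function is admissible near $(x_0,t_0)$, because $r^N\in\mathcal F$.

The function $\beta$ is an odd increasing homeomorphism of $\mathbb R$, with $\beta'(s)=(p-1)|s|^{q-2}$ for $s\ne0$. Call $\psi=\psi(r)$ *regular* if both $\psi$ and $\beta(\psi')$ are $C^1$. For $r\neq0$ put
$$L\psi=|r|^{1-d}\big(|r|^{d-1}\beta(\psi')\big)'=\beta(\psi')'+\frac{d-1}{r}\beta(\psi').$$
Where $r>0$ and $\psi'\ne0$, a regular $\psi$ is $C^2$ and
$$L\psi=|\psi'|^{q-2}\Big((p-1)\psi''+\frac{n-1}{r}\psi'\Big)=F[\psi(|x|)].\tag{3}$$

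The next lemma shows that regular functions can serve as test functions even at their critical points.

**Lemma 1.** *Let $u$ be a radial viscosity solution, $\psi$ regular, and $\theta\in C^2$. If $v(r,t)-\psi(r)-\theta(t)$ has a local minimum at $(r_0,t_0)$ with $r_0>0$, then $\theta'(t_0)\ge L\psi(r_0)$. At a local maximum the reverse inequality holds.*

*Proof.* By the symmetry $u\mapsto-u$ it suffices to treat minima. If $\psi'(r_0)\ne0$, use (V1) and (3).

Suppose that $\psi'(r_0)=0$. Fix $k\neq0$ with $k<L\psi(r_0)=\beta(\psi')'(r_0)$. It suffices to show that $\theta'(t_0)\ge k$.

Let $\chi(s)=c|s|^{q/(q-1)}$, where $c$ is chosen so that $\beta(\chi'(s))=ks$. Then $c$ and $k$ have the same sign. Since $\beta$ is increasing, $\psi(r)-\chi(r-r_0)$ has a strict local minimum at $r_0$. Replace $\theta$ by $\theta-(t-t_0)^2$. Then $(r_0,t_0)$ is the unique minimizer of $v-\chi(r-r_0)-\theta$ on a small closed rectangle $I\times S$ centred at that point.

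For $\xi$ near $r_0$, let $(r_\xi,t_\xi)$ minimize $v-\chi(r-\xi)-\theta$ on $I\times S$. By uniqueness, $(r_\xi,t_\xi)\to(r_0,t_0)$ as $\xi\to r_0$. If $r_\xi\ne\xi$ along some sequence $\xi\to r_0$, the case already proved gives
$$\theta'(t_\xi)\ge k+(d-1)k\,\frac{r_\xi-\xi}{r_\xi},$$
and we pass to the limit.

Otherwise $r_\xi=\xi$ for all $\xi$ near $r_0$. Then $m(r)=\min_{t\in S}(v(r,t)-\theta(t))$ satisfies $m(r)-m(\xi)\ge\chi(r-\xi)$ for all $r,\xi$ near $r_0$. Exchanging $r$ and $\xi$ yields
$$|m(r)-m(\xi)|\le-c\,|r-\xi|^{q/(q-1)}.$$
Hence $c<0$, and $m$ is constant near $r_0$ because the exponent exceeds $1$. So $v-\theta$ has a local minimum at $(r_0,t_0)$, and (V2) gives $\theta'(t_0)\ge0>k$. ∎

Wherever $v_r$ exists, we denote the flux by
$$J=|r|^{d-1}\beta(v_r).$$

## 3. From viscosity solutions to the conservation law

**Proposition 2.** *A radial viscosity solution that satisfies (a) also satisfies (b).*

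*Proof.* Fix $0<a<b<R$ and $0<t_1<t_2<T$. We first prove
$$\int_{t_1}^{t_2}\big(J(b,t)-J(a,t)\big)\,\mathrm dt=\int_a^b\big(v(r,t_2)-v(r,t_1)\big)r^{d-1}\,\mathrm dr.\tag{4}$$
By the symmetry $u\mapsto-u$, it suffices to prove "$\le$".

Take a compact interval $S\subset(0,T)$ with $[t_1,t_2]$ in its interior. For $r\in[a,b]$ define the continuous functions
$$v_\varepsilon(r,t)=\min_{s\in S}\Big\{v(r,s)+\frac{(t-s)^2}{2\varepsilon}\Big\},\qquad g_\varepsilon(r,t)=\frac{v_\varepsilon(r,t)-v_\varepsilon(r,t-\varepsilon^2)}{\varepsilon^2}+\varepsilon .$$
For $t\in S$, every minimizer $s$ satisfies $|t-s|\le C\sqrt\varepsilon$. Hence $v_\varepsilon\to v$ uniformly on $[a,b]\times S$. Using the same $s$ as a competitor for $v_\varepsilon(r,t-\varepsilon^2)$ gives
$$g_\varepsilon(r,t)\ge\frac{t-s}{\varepsilon}+\frac\varepsilon2.\tag{5}$$

Let $\delta>0$. By (a), for small $\varepsilon$ and all $(r,t)\in[a,b]\times[t_1,t_2]$, every minimizer $s$ is interior to $S$ and satisfies
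$$|J(r,s)-J(r,t)|<\delta.\tag{6}$$
Fix $t\in[t_1,t_2]$. Define a regular function $\psi$ on $[a,b]$, up to a constant, by
$$r^{d-1}\beta(\psi'(r))=J(a,t)+\delta+\int_a^r g_\varepsilon(y,t)\,y^{d-1}\,\mathrm dy .$$
Thus $L\psi=g_\varepsilon(\cdot,t)$. Let $(r,s)$ minimize
$$v(r,s)+\frac{(t-s)^2}{2\varepsilon}-\psi(r)\qquad\text{over }[a,b]\times S.$$
Then $s$ is a minimizer for $v_\varepsilon(r,t)$.

If $a<r<b$, Lemma 1 gives $(t-s)/\varepsilon\ge g_\varepsilon(r,t)$, contradicting (5). If $r=a$, then $v_r(a,s)\ge\psi'(a)$, that is, $J(a,s)\ge J(a,t)+\delta$, contradicting (6). Therefore $r=b$, and $v_r(b,s)\le\psi'(b)$. By (6),
$$J(b,t)-J(a,t)\le2\delta+\int_a^b g_\varepsilon(y,t)\,y^{d-1}\,\mathrm dy .$$

Now integrate over $t\in[t_1,t_2]$. The difference quotient telescopes:
$$\int_{t_1}^{t_2}g_\varepsilon\,\mathrm dt=\frac1{\varepsilon^2}\int_{t_2-\varepsilon^2}^{t_2}v_\varepsilon\,\mathrm dt-\frac1{\varepsilon^2}\int_{t_1-\varepsilon^2}^{t_1}v_\varepsilon\,\mathrm dt+\varepsilon(t_2-t_1).$$
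This converges uniformly to $v(\cdot,t_2)-v(\cdot,t_1)$. Letting $\varepsilon\to0$ and then $\delta\to0$ proves (4).

Finally, put $M(r,t)=\int_0^r v(y,t)|y|^{d-1}\,\mathrm dy$. Let $a\to0$ in (4) and use $J(0,t)=0$. This gives $M_t=J$ for $r\ge0$, and hence in all of $Q$, since $M$ and $J$ are odd in $r$. So $M\in C^1(Q)$, and
$$\int v\zeta_t\,\mathrm d\mu=\iint M_r\zeta_t\,\mathrm dr\,\mathrm dt=\iint M_t\zeta_r\,\mathrm dr\,\mathrm dt=\int\beta(v_r)\zeta_r\,\mathrm d\mu .\qquad∎$$

## 4. From weak solutions to viscosity solutions

**Proposition 3.** *If (a) and (b) hold, then $u$ is a viscosity solution.*

*Proof.* By symmetry it suffices to show that $u$ is a supersolution. Suppose that an admissible $\varphi$ touches $u$ strictly from below at $(x_0,t_0)$ and violates the required inequality. Write $x_0=r_0e$ with $r_0\ge0$ and $|e|=1$.

We first find a $C^1$ function $\phi(r,t)$, regular in $r$, with two properties: it touches $v$ strictly from below at $(r_0,t_0)$, and $h:=L\phi-\phi_t$ is continuous and positive near that point.

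*Case $D\varphi(x_0,t_0)\ne0$.* Take $\phi(r,t)=\varphi(re,t)$. By (a), $r_0>0$ and $D\varphi=\phi_re$ at the contact point. On the sphere $|x|=r_0$, the function $\varphi(\cdot,t_0)$ has a local maximum at $x_0$. Differentiating twice along great circles gives $\varphi_{e'e'}\le\phi_r/r_0$ for all unit vectors $e'\perp e$. By (3), $\phi_t<F[\varphi]\le L\phi$ at the contact point.

*Case $D\varphi(x_0,t_0)=0$.* Now $\varphi_t(x_0,t_0)<0$. With $f$ and $\sigma$ from (2), take
$$\phi(r,t)=v(r_0,t_0)+\varphi_t(x_0,t_0)(t-t_0)-f(|r-r_0|)-\sigma(t-t_0),$$
so that $\phi(r,t)\le\varphi(re,t)$. By (3), $Lf(y)\to0$ as $y\downarrow0$. Integrating $y^{d-1}Lf$ gives $\beta(f'(y))=o(y)$, and therefore also $\beta(f')'(y)\to0$. Thus $\phi$ is regular in $r$, and $L\phi\to0$ as $r\to r_0$, whether or not $r_0=0$. So $h$ extends continuously, with $h(r_0,t_0)=-\varphi_t(x_0,t_0)>0$.

In either case, take a small rectangle $U$ around $(r_0,t_0)$ on which $h>0$. Choose $\delta>0$ so small that $z=\phi+\delta-v$ is negative on $\partial U$. Put $G=\beta(\phi_r)-\beta(v_r)$, so that $Gz_r\ge0$. Integrating by parts for $\phi$ and subtracting (b), we get
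$$\int_U(-z\zeta_t+G\zeta_r+h\zeta)\,\mathrm d\mu=0\qquad\text{for all }\zeta\in C^1_c(U).$$

Let a superscript $\varepsilon$ denote mollification in $t$ with an even kernel, and take $\zeta=((z^\varepsilon)_+^2)^\varepsilon$. The first term contributes $\int_U\partial_t z^\varepsilon\,(z^\varepsilon)_+^2\,\mathrm d\mu=0$. Since $z$ and $z_r$ are continuous, letting $\varepsilon\to0$ gives
$$\int_U\big(2z_+Gz_r+hz_+^2\big)\,\mathrm d\mu=0 .$$
This is impossible, because $Gz_r\ge0$, $h>0$ and $z(r_0,t_0)=\delta>0$. ∎

## 5. Continuity of the gradient

It remains to prove (a) for a radial viscosity solution $u$.

**Lemma 4.** *The function $v$ is locally Lipschitz in $r$, locally uniformly in $t$.*

*Proof.* Fix $0<\rho<b<R$ and compact intervals $S'\subset\operatorname{int}S$, with $S\subset(0,T)$. Let $A$ be the oscillation of $v$ on $[0,b]\times S$. Choose smooth functions $\eta(r)\ge0$ and $\tau(t)\ge0$ such that

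- $\eta=0$ on $[0,\rho]$ and $\eta(b)>A$;
- $\tau=0$ on $S'$ and $\tau>A$ at the endpoints of $S$.

Let $C$ bound $|\eta'|$, $|\eta''|$ and $|\tau'|$. Put $\omega(\ell)=\Lambda(1-e^{-\ell})$. We claim that, for large $\Lambda$,
$$v(r,t)-v(y,t)\le\omega(r-y)\qquad(0\le y\le r\le\rho,\ t\in S').$$
Applied to $\pm u$, this proves the lemma, since $\omega(\ell)\le\Lambda\ell$ and $v$ is even.

If the claim fails, the maximum of
$$v(r,t)-v(y,s)-\omega(r-y)-\eta(r)-\tau(t)-\frac{(t-s)^2}{2\varepsilon}$$
over $0\le y\le r\le b$ and $s,t\in S$ has a positive lower bound independent of $\varepsilon$. At a maximum point $(\bar r,\bar y,\bar t,\bar s)$, each subtracted penalty is at most $A$. So for small $\varepsilon$ we have $\bar r<b$ and $\bar s,\bar t\in\operatorname{int}S$. By uniform continuity of $v$, we also have $\bar y<\bar r$. Put
$$P=\omega'(\bar r-\bar y)=-\omega''(\bar r-\bar y)\ge\Lambda e^{-b},\qquad \alpha=\frac{\bar t-\bar s}{\varepsilon},$$
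and take $\Lambda>Ce^b$, so that $P>C$.

Suppose that $\bar y=0$. By concavity of $\omega$, the function $u(x,s)-P|x|+(\bar t-s)^2/(2\varepsilon)$ has a local minimum at $(0,\bar s)$. For any $N$, this remains true with $P|x|$ replaced by $\frac P2x_1+Nx_1^2$. Then (V1) gives $\alpha\ge2N\beta'(P/2)$ for every $N$, which is absurd.

So $\bar y>0$. Lemma 1, applied at $(\bar y,\bar s)$ and at $(\bar r,\bar t)$, gives
$$\alpha\ge\beta'(P)P+\frac{d-1}{\bar y}\beta(P),$$
$$\alpha+\tau'(\bar t)\le\beta'\big(P+\eta'(\bar r)\big)\big(\eta''(\bar r)-P\big)+\frac{d-1}{\bar r}\beta\big(P+\eta'(\bar r)\big).$$
Here $\beta'(P)P=(q-1)\beta(P)$, $\eta''(\bar r)<P$ and $\bar y<\bar r$. Moreover $\eta'(\bar r)=0$ unless $\bar r>\rho$. Therefore
$$(q-1)\beta(P)\le C+\frac{d-1}{\rho}\big(\beta(P+C)-\beta(P)\big).$$
This is false for large $\Lambda$, because $\beta(P)\to\infty$ and $\beta(P+C)/\beta(P)\to1$ as $P\to\infty$. ∎

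Now fix $0<\rho<b<R$ and $0<t_1<t_2<t_3<T$. On $[0,b]\times[t_1,t_3]$, let $A$ be the oscillation of $v$ and let $\Lambda>0$ be a Lipschitz constant in $r$. Fix
$$K>\max\Big\{\frac{2\beta(\Lambda)}{b-\rho},\ \frac{A+\Lambda b}{t_2-t_1}\Big\}.$$

**Lemma 5.** *If $t_0\in[t_2,t_3]$ and $v(\cdot,t_0)$ is differentiable at points $0<r_1<r_2\le\rho$, then*
$$|J(r_2,t_0)-J(r_1,t_0)|\le K(r_2^d-r_1^d).\tag{7}$$

The idea is that if (7) fails, then $v$ minus a rapidly rising explicit solution has a valley. We trace the valley back to time $t_1$, when the explicit solution was too low for it to exist.

*Proof.* Suppose that (7) fails. Replacing $u$ by $-u$ if necessary, we can choose $c\ne0$ with
$$J(r_1,t_0)-Kr_1^d<c<J(r_2,t_0)-Kr_2^d .$$
For $r>0$ define $\psi$ and $z$ by
$$\beta(\psi')=Kr+cr^{1-d},\qquad z=v-\psi(r)-dKt .$$
Then $L\psi=dK$ and $z_r(r_1,t_0)<0<z_r(r_2,t_0)$. So the minimum of $z(\cdot,t_0)$ on $[r_1,r_2]$ is smaller than both end values, and is attained at an interior point $r_0$. Adding a constant to $\psi$, we arrange that, for some $\delta>0$,
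$$z(r_1,t_0)\ge\delta,\qquad z(r_0,t_0)=-\delta,\qquad z(r_2,t_0)\ge\delta.\tag{8}$$

*Step 1: where minima can lie.* Let $I=\{r>0:|\psi'(r)|\le\Lambda\}$. For $t\in[t_1,t_0]$, the function $z(\cdot,t)$ is strictly monotone on each component of $(0,b]\setminus I$, in the same direction as $-\psi$. Hence its interior local minima lie in $I$. In particular $r_0\in I$.

If $c<0$, the function $Kr+cr^{1-d}$ increases from $-\infty$ with slope at least $K$. If $c>0$, it is convex, exceeds $Kr$, and tends to $+\infty$ at $0$. In both cases $I$ is a compact interval of length at most $2\beta(\Lambda)/K<b-\rho$. Thus $I\subset(a,b)$ for some $a\in(0,r_1)$, and:

$(\ast)$ Near $b$, the function $z(\cdot,t)$ is strictly decreasing. Near $a$, it is strictly increasing if $c<0$ and strictly decreasing if $c>0$.

*Step 2: maximum principle.* On any closed subrectangle of $[a,b]\times[t_1,t_0]$, the function $z$ attains its maximum and its minimum on the bottom or the lateral sides. Indeed, let $\bar t$ be the top time. Since $L\psi=dK$, Lemma 1 shows that $z+\varepsilon/(\bar t-t)$ has no interior minimum and $z-\varepsilon/(\bar t-t)$ has no interior maximum. Now let $\varepsilon\to0$.

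*Step 3: tracing back.* Call $t\in[t_1,t_0]$ *good* if there are points $y_1<y_2<y_3$ in $[a,b]$ with
$$z(y_1,t)\ge\delta,\qquad z(y_2,t)\le-\delta,\qquad z(y_3,t)\ge\delta.$$
When $c>0$, we omit $y_1$ and its condition. The good times form a closed set, which contains $t_0$ by (8). Let $t_*$ be the least good time, and suppose that $t_*>t_1$.

Choose a zero of $z(\cdot,t_*)$ between each pair of consecutive points $y_i$. Take $s\in(t_1,t_*)$ so close to $t_*$ that $|z|<\delta$ at these positions throughout $[s,t_*]$. Cutting $[a,b]\times[s,t_*]$ at these positions gives one rectangle for each $y_i$.

Consider the minimum of $z$ on the rectangle of $y_2$, and the maximum of $z$ on each of the others. These extrema have absolute value at least $\delta$, so they are not attained on a cut. By $(\ast)$, they are not attained at $r=a$ or $r=b$. By Step 2, they are all attained at time $s$. So $s$ is good, a contradiction. Hence $t_1$ is good.

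*Step 4: conclusion.* Take the points $y_i$ for the time $t_1$. Minimize $z(\cdot,t_1)$ over $[y_1,y_3]$ if $c<0$, and over $[a,y_3]$ if $c>0$. The minimum is at most $-\delta$, and it is attained at an interior point $r_*$ (use $(\ast)$ when $c>0$). So $r_*\in I$ and $z(r_*,t_1)\le z(r_0,t_0)$. Since $|\psi'|\le\Lambda$ on the interval $I$,
$$dK(t_0-t_1)\le v(r_0,t_0)-v(r_*,t_1)+\psi(r_*)-\psi(r_0)\le A+\Lambda b .$$
This contradicts the choice of $K$. ∎

**Proof of (a).** Fix $t\in[t_2,t_3]$. Write $B=\beta(v_r(\cdot,t))$ at the points of differentiability, which have full measure by Lemma 4. Since $d>1$ and $v_r$ is bounded, letting $r_1\to0$ in (7) gives $|B(r)|\le Kr$. Using (7) once more,
$$r_2^{d-1}|B(r_2)-B(r_1)|\le K(r_2^d-r_1^d)+(r_2^{d-1}-r_1^{d-1})Kr_1\le2dK\,r_2^{d-1}(r_2-r_1).$$
Thus $B$ agrees a.e. on $(-\rho,\rho)$ with an odd $2dK$-Lipschitz function.

The Lipschitz function $v(\cdot,t)$ is the integral of $\beta^{-1}(B)$. It is therefore $C^1$, with $v_r(0,t)=0$, and $v_r(\cdot,t)$ has a modulus of continuity independent of $t\in[t_2,t_3]$. So the difference quotients of $v$ in $r$, which are continuous in $(r,t)$, converge locally uniformly to $v_r$. Hence $v_r$ is continuous in $Q$. ∎

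Together with Propositions 2 and 3, this proves the Theorem.

## 6. Remarks

**Extra regularity.** The proof gives more than (a). For every $q>1$, the quantity $|v_r|^{q-2}v_r$ is locally Lipschitz in $r$. By (4) and (7), $v$ is also locally Lipschitz in $t$. Without radial symmetry, Lipschitz continuity in time has been proved by Bernstein's method for $q>2$ in [LLYZ] and for $q=2$ in [LY].

**The case $n=1$.** Like the proof in [PV], ours uses $d>1$, that is, $n\ge2$. If $n=1$, then $d=1$ and Lemma 1 holds at every $r_0\in(-R,R)$. Lemma 5 then runs on $[-b,b]$ with $\beta(\psi')=Kr+c$, exactly as in the case $c<0$, and shows directly that $\beta(v_r)$ is Lipschitz in $r$. The rest is unchanged.
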